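\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{quest*}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\SOP}{\mathrm{SOP}}
\newcommand{\NSOP}{\mathrm{NSOP}}
\newcommand{\PM}{\mathrm{PM}}
\newcommand{\NPM}{\mathrm{NPM}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\fhi}{\varphi}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cc}{{}^{\frown}}

\title[Positive maximality in treeless theories]{Positive maximality and the strong order hierarchy in treeless theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a treeless theory which is $\NSOP_n$ for some $n$ is either simple or $\PM^{(2)}$. Equivalently, it is either simple or defines a triangle-free graph containing every finite triangle-free graph. For treeless theories, and so for all binary theories, this establishes the dichotomy proposed by Bailetti at every finite level of the $\SOP_n$ hierarchy. We also prove that, in an $\NSOP_4$ theory omitting a two-dimensional order property (for example, a treeless one), a definable relation with an infinite chain contains every digraph without directed cycles of length at most $3$. For these theories, Mutchnik's real-valued properties $\NSOP_r$ with $3<r\leq 4$ all coincide with $\NSOP_4$.
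\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A dichotomy theorem in classification theory explains the failure of a tame property by one of a few canonical configurations. The model for such results is due to Shelah \cite{Sh90}: an unstable theory without the strict order property has the independence property. In other words, in an $\NSOP$ theory, a formula coding a linear order gives rise to a formula coding all finite graphs.

Bailetti \cite{Bai25} proposed an analogue in which graphs are \emph{realized} instead of coded: cliques must index consistent sets of instances of a formula, and non-edges must index inconsistent pairs. A theory has $\SOP_3$ exactly when some formula realizes all finite interval graphs (see \cite{KRS,Bai26}). It is $\PM^{(2)}$ when some formula realizes all finite graphs, and this is the strongest pattern that can be described by pairwise inconsistency of positive instances.

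\begin{quest*}[\cite{Bai25,Bai26}]
Is every $\NSOP$ theory either $\NSOP_3$ or $\PM^{(2)}$?
\end{quest*}

Two general results on this question appear in \cite{Bai26}. The answer is positive for free amalgamation theories satisfying a normality condition. It is also positive for theories that are $\NSOP_n$ for some $n$, provided a combinatorial hypothesis of Mutchnik \cite{Mut26} is true. For definable relations, that hypothesis predicts the following.
\begin{itemize}
\item[$(*)_n$] In an $\NSOP_n$ theory, a relation with an infinite chain contains every digraph with no directed cycle of length less than $n$.
\end{itemize}
Mutchnik obtained this conclusion for $\NSOP_2$ theories, so $(*)_3$ follows from Chernikov's theorem that $\SOP_2=\SOP_3$ \cite{Che26}. He also obtained it for hereditary classes given by finitely many forbidden weak substructures (see \cite{Mut26}). The statement $(*)_n$ would show that his real-valued hierarchy $\NSOP_r$ has no new class between $\NSOP_{n-1}$ and $\NSOP_n$.

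In this paper we work with the \emph{treeless} theories of Kaplan, Ramsey and Simon \cite{KRS}. The class includes all binary theories, and it is the setting in which those authors made progress on the $\SOP_2$ versus $\SOP_3$ problem. Our main result needs no combinatorial hypothesis, no independence relation and no description by forbidden substructures.

\begin{thm*}[See Theorem \ref{main} and Corollary \ref{equiv}]
Every treeless theory is simple, or is $\PM^{(2)}$, or has $\SOP_n$ for all $n\geq 3$.
\end{thm*}

In particular, the $\SOP_n$ hierarchy collapses for treeless $\NPM^{(2)}$ theories. Moreover, among treeless theories lying in some $\NSOP_n$, the generic triangle-free graph is the only obstruction to simplicity, just as the random graph is the only obstruction to stability among $\NSOP$ theories. One cannot replace $\PM^{(2)}$ by $\PM^{(3)}$, because binary theories are $\NPM^{(3)}$ \cite{Bai25}.

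Section \ref{sec-blocks} isolates two consequences of treelessness: a parameter cannot divide an indiscernible sequence into infinitely many visible blocks, and it cannot draw a \emph{staircase} on two mutually indiscernible sequences. Section \ref{sec-insert} contains the basic construction, which works in every $\NSOP_{n+1}$ theory. Given a tuple $w$ filling a cut of an indiscernible sequence, we insert a term from which $w$ can be reached by a short walk, and we do so without destroying the cut. The step can therefore be repeated indefinitely. The idea of changing a pattern near a cut while holding the rest fixed goes back to Shelah's proof of the dichotomy recalled above. In Section \ref{sec-dich} we iterate the construction over many tuples $w$ and prove the main theorem.

In an $\NSOP_4$ theory the new term can be placed on either side of the cut. In Section \ref{sec-four} we use this to prove $(*)_4$ for a class of theories containing the treeless ones.

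\begin{thm*}[See Theorem \ref{univ} and Corollary \ref{real}]
Let $T$ be an $\NSOP_4$ theory with no staircase. Then every definable relation with an infinite chain contains every digraph without directed cycles of length at most $3$. In particular, $T$ is $\NSOP_r$ for every real $r>3$.
\end{thm*}

We do not answer Bailetti's question in full. Our theorems say nothing about $\NSOP$ theories that have $\SOP_n$ for all $n$, and we have not been able to remove the hypotheses on trees and staircases. Two questions seem to be the natural next ones. Is every theory with $\SOP_3$ and $\NSOP_4$ a $\PM^{(2)}$ theory? By Corollary \ref{four-pm}, a counterexample must have a staircase. Does $(*)_n$ hold for binary theories when $n\geq 5$?

\section{Preliminaries}

We work in a monster model of a complete theory $T$. Sets and tuples are small, and tuples may be infinite. We write $a\equiv_C b$ for $\tp(a/C)=\tp(b/C)$ and $K\cc L$ for the concatenation of two sequences.

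\subsection{Dividing lines}

\begin{defn}
Let $R(x,y)$ be a formula or a partial type with $|x|=|y|$. A \emph{chain} for $R$ is a sequence $(d_i)_{i<\omega}$ with $R(d_i,d_j)$ for all $i<j$. An \emph{$n$-cycle} is a sequence $c_0,\dots,c_{n-1}$, possibly with repetitions, such that $R(c_i,c_{i+1})$ for all $i$ modulo $n$.
\begin{enumerate}
\item (Shelah \cite{Sh96}.) For an integer $n\geq 3$, $T$ has $\SOP_n$ if some formula has a chain and no $n$-cycle. Otherwise $T$ is $\NSOP_n$.
\item (Mutchnik, see \cite{Mut26}.) For a real $r\geq 3$, let $S_r$ be the digraph on the unit circle with an edge from $\alpha$ to $\beta\neq\alpha$ when $\beta$ lies at most $2\pi/r$ radians counterclockwise from $\alpha$. Then $T$ is $\NSOP_r$ if every formula with a chain admits a homomorphism from $S_r$.
\end{enumerate}
\end{defn}

\begin{defn}
A formula $\fhi(x;y)$ \emph{realizes} a graph $G$ if there are $(b_g)_{g\in G}$ such that
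\begin{itemize}
\item $\{\fhi(x;b_g): g\in Q\}$ is consistent for every clique $Q$, and
\item $\{\fhi(x;b_g),\fhi(x;b_h)\}$ is inconsistent for distinct non-adjacent $g,h$.
\end{itemize}
The formula is $\PM^{(2)}$ if it realizes every finite graph. The theory is $\PM^{(2)}$ if some formula is, and $\NPM^{(2)}$ otherwise.
\end{defn}

This agrees with the definition by patterns, by \cite[Proposition 6.3]{Bai25}. We will use $\NSOP_m$ in the following standard form.

\begin{lem}\label{cycles}
If $T$ is $\NSOP_m$, then every partial type $\pi(x,y)$ with parameters which has a chain has an $m$-cycle.
\end{lem}

\begin{proof}
By compactness we may assume that $\pi$ is a formula $\rho(x,y,d)$ in finitely many variables. For $\sigma(z)\in\tp(d)$, the formula $\rho(x,y,z)\wedge\sigma(z)\wedge z=z'$, viewed as a relation between $xz$ and $yz'$, has a chain. So it has an $m$-cycle, along which $z$ is constant. By compactness, $\rho(x,y,d')$ has an $m$-cycle for some $d'\equiv d$. Now apply an automorphism sending $d'$ to $d$.
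\end{proof}

\subsection{Generalized indiscernibles}

\begin{defn}
Let $J$ be an infinite sequence which is indiscernible over $C$. A finite or infinite sequence is \emph{$J$-like over $C$} if each of its finite increasing subtuples has the same type over $C$ as an increasing tuple from $J$. We omit $C$ when it is empty.
\end{defn}

Being $J$-like over $C$ is expressed by a partial type over $C$. It passes to subsequences, and by compactness new terms can be inserted at any cut of a $J$-like sequence.

Let $\Gamma$ be a structure. A family $(c'_\gamma)_{\gamma\in\Gamma}$ is \emph{$\Gamma$-indiscernible} if the type of $c'_{\bar\gamma}$ depends only on the quantifier-free type of $\bar\gamma$. It is \emph{based on} $(c_\gamma)_{\gamma\in\Gamma}$ if, for each quantifier-free type $q$, every formula true of $c_{\bar\gamma}$ for all $\bar\gamma\models q$ is also true of $c'_{\bar\gamma}$ for all $\bar\gamma\models q$.

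\begin{fact}\label{model}
Let $\Gamma$ be one of the following structures.
\begin{enumerate}
\item The Fra\"iss\'e limit of the finite bipartite graphs with named sides $U,V$ and a linear order on each side \cite{NR,Scow}.
\item The tree $\omega^{\leq\omega}$, with the tree order, the meet $\wedge$, the lexicographic order and a predicate for the set $\omega^\omega$ of leaves \cite{KRS}.
\end{enumerate}
Then every $\Gamma$-indexed family has a $\Gamma$-indiscernible family based on it.
\end{fact}

In case (2), the $\Gamma$-indiscernible families are called \emph{treetop indiscernible}.

\begin{defn}[\cite{KRS}]
$T$ is \emph{treeless} if, for every treetop indiscernible $(a_\eta)_{\eta\in\omega^{\leq\omega}}$ and every $\xi\in\omega^{<\omega}$, the tuples $a_\eta$ with $\eta$ a leaf above $\xi$ form, in the lexicographic order, an indiscernible sequence over $a_\xi$.
\end{defn}

\begin{fact}\label{known}
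\begin{enumerate}
\item Binary theories are treeless, and treeless $\NSOP_1$ theories are simple \cite{KRS}.
\item $\NSOP_1=\NSOP_2$ \cite{Mut22} and $\NSOP_2=\NSOP_3$ \cite{Che26}.
\end{enumerate}
\end{fact}

\section{Blocks and staircases}\label{sec-blocks}

A \emph{block} is a sequence indexed by $\omega$. Given an ordered family of blocks, a \emph{transversal} is an increasing tuple whose terms come from pairwise different blocks.

\begin{lem}\label{blocks}
Let $T$ be treeless and $k\geq 2$. Let $B_0,B_1,\dots$ be blocks whose concatenation is an indiscernible sequence, and let $\theta(y_1,\dots,y_k;c)$ be a formula with parameters. If $\theta$ holds of every increasing $k$-tuple that lies in a single block, then it holds of some transversal.
\end{lem}

\begin{proof}
Suppose not. Let $I=B_0\cc B_1\cc\cdots$ and choose an $I$-like sequence $(a_\eta)_{\eta\in\omega^\omega}$, ordered lexicographically. For each $\xi\in\omega^{<\omega}$ there is $a_\xi$ such that, for all leaves $\eta_1<\dots<\eta_k$ above $\xi$,
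\begin{itemize}
\item $\theta(a_{\eta_1},\dots,a_{\eta_k};a_\xi)$ holds if the $\eta_i$ lie above the same child of $\xi$, and
\item it fails if they lie above $k$ different children of $\xi$.
\end{itemize}
Indeed, any finite set of leaves above $\xi$ has an order-preserving map into $I$ which turns the partition by children into the partition by blocks. This map is elementary on the corresponding tuples, so compactness applies.

The two cases are described by quantifier-free conditions on $\xi,\eta_1,\dots,\eta_k$. The first says that $\eta_1\wedge\eta_k$ is strictly above $\xi$, and the second that $\eta_i\wedge\eta_j=\xi$ for all $i<j$. So both statements remain true in a treetop indiscernible based on $(a_\eta)_{\eta\in\omega^{\leq\omega}}$. There the leaves are not indiscernible over the root, a contradiction.
\end{proof}

\begin{defn}
$T$ \emph{has a staircase} if there are mutually indiscernible sequences $(a_i)_{i<\omega}$, $(b_j)_{j<\omega}$ and a formula with parameters $\theta(x,y;c)$ such that $\theta(a_i,b_j;c)$ holds for $i<j$ and fails for $i>j$.
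\end{defn}

The sequences are required to be mutually indiscernible over $\emptyset$, not over $c$. This is a two-dimensional order property, close to the property $\mathrm{OP}_2$, which treeless theories are known to omit (see the appendix of \cite{Han}). We give the short proof of the version we need.

\begin{lem}\label{nostair}
A treeless theory has no staircase.
\end{lem}

\begin{proof}
Suppose $(a_i)$, $(b_j)$ and $\theta(x,y;c)$ form a staircase. By compactness there are mutually indiscernible sequences $(a'_{i,r})$, $(b'_{j,s})$, indexed by $\omega\times\omega$ in the lexicographic order, and a tuple $c'$ such that
\[\models\theta(a'_{i,r},b'_{j,s};c')\iff i\leq j.\]
To satisfy the conditions with $r,s<M$, interpret $a'_{i,r}$ as $a_{2iM+r}$, $b'_{j,s}$ as $b_{2jM+M+s}$, and $c'$ as $c$. The pairs $a'_{i,r}b'_{i,r}$ form an indiscernible sequence, divided into blocks by $i$. As a formula in $x_1y_1$ and $x_2y_2$, the formula $\theta(x_2,y_1;c')$ holds inside each block and fails on all transversals. This contradicts Lemma \ref{blocks}.
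\end{proof}

\begin{lem}\label{shuffle}
Assume that $T$ has no staircase. Let $(a_i)_{i\in\Q}$ and $(b_i)_{i\in\Q}$ be mutually indiscernible, and suppose that $(a_ib_i)_{i\in\Q}$ is indiscernible over $D$. If $i_1<\dots<i_k$ and $j_1<\dots<j_l$ are $k+l$ distinct rationals, then
$\tp(a_{i_1}\dots a_{i_k}b_{j_1}\dots b_{j_l}/D)$
depends only on $k$ and $l$.
\end{lem}

\begin{proof}
The type depends only on how the two lists of indices are interleaved. Any two interleavings are connected by exchanging an index of an $a$ with an adjacent index of a $b$, one pair at a time. Suppose one exchange alters the truth value of $\theta(a_i,b_j;c)$, where $c$ comes from $D$ and the remaining terms. Take an open interval containing $i$, $j$ and none of the remaining indices. After negating $\theta$ if necessary, for $s,t$ in this interval $\theta(a_s,b_t;c)$ holds if $s<t$ and fails if $s>t$. This gives a staircase.
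\end{proof}

\section{Inserting a term next to a cut}\label{sec-insert}

In this section $T$ is arbitrary. Fix a set $C$, an infinite sequence $J$ indiscernible over $C$, and a term $w$ of $J$. Here ``$J$-like'' always means ``$J$-like over $C$''.

\begin{defn}
A \emph{frame} is a pair $(K,K')$ of finite sequences in which some terms are \emph{marked}. Let $K_*$ and $K'_*$ be the subsequences of marked terms. The frame is \emph{open} if there are $\Q$-indexed sequences $L,L'$ such that
\[K\cc L\cc L'\cc K'\qquad\text{and}\qquad K_*\cc L\cc (w)\cc L'\cc K'_*\]
are both $J$-like.
\end{defn}

Thus $w$ fills a cut of the sequence as far as the marked terms are concerned, while nothing is asked about $w$ and the unmarked terms. The empty frame is open, and deleting terms from an open frame leaves it open.

A \emph{walk of length $m$} from $y$ to $w$ is a sequence $y=z_0,z_1,\dots,z_m=w$ such that each pair $(z_j,z_{j+1})$ is $J$-like. By saturation, the existence of such a walk is a type-definable condition on $y$ over $Cw$.

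\begin{lem}\label{insert}
Let $n\geq 3$, let $T$ be $\NSOP_{n+1}$, and let $(K,K')$ be open. Then there are $y$ and $f^+$ such that
\begin{enumerate}
\item $(K,\,(f^+,y)\cc K')$ is open, with $f^+$ marked and $y$ unmarked;
\item there is a walk of length $n-1$ from $y$ to $w$.
\end{enumerate}
If $n=3$, then for the same $y$ there is also $f^-$ such that
\begin{enumerate}
\setcounter{enumi}{2}
\item $(K\cc(y,f^-),\,K')$ is open, with $f^-$ marked and $y$ unmarked.
\end{enumerate}
\end{lem}

\begin{proof}
Let $L,L'$ witness that the frame is open. Consider pairs $(v,P)$, where $v$ is a tuple of the same length as $w$ and $P$ is a $\Q$-indexed sequence of such tuples. Let $\pi((v,P),(v',P'))$ be the partial type over $CKK'LL'$ saying that
\begin{itemize}
\item[(a)] $K\cc L\cc P\cc P'\cc L'\cc K'$ is $J$-like;
\item[(b)] $K_*\cc L\cc (v)\cc P'\cc L'\cc K'_*$ is $J$-like;
\item[(c)] $K_*\cc L\cc P\cc (v')\cc L'\cc K'_*$ is $J$-like;
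\item[(d)] $v\equiv_{CKK'}w$.
\end{itemize}

We first check that $\pi$ has a chain. Choose $\Q$-indexed sequences $P_i$, for $i<\omega$, such that $K\cc L\cc P_0\cc P_1\cc\cdots\cc L'\cc K'$ is $J$-like. For each $i$, the sequences
\[M_i=L\cc P_0\cc\cdots\cc P_{i-1}\qquad\text{and}\qquad M'_i=P_i\cc P_{i+1}\cc\cdots\cc L'\]
have order type $\Q$. By indiscernibility, some automorphism over $CKK'$ maps $L$ onto $M_i$ and $L'$ onto $M'_i$, preserving the order. Let $v_i$ be the image of $w$. Then $K_*\cc M_i\cc(v_i)\cc M'_i\cc K'_*$ is $J$-like, and it follows that $(v_i,P_i)_{i<\omega}$ is a chain for $\pi$.

By Lemma \ref{cycles}, $\pi$ has an $(n+1)$-cycle, which we again denote by $(v_0,P_0),\dots,(v_n,P_n)$. By (d), we may move this cycle, together with $L$ and $L'$, by an automorphism over $CKK'$ so that $v_0=w$.

Let $y$ be a term of $P_2$. Let $f^+$ be a term of $P_1$ and let $P$ be the part of $P_1$ before $f^+$. By (a) for the edge $(1,2)$ of the cycle and (b) for the edge $(0,1)$, the sequences
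\[K\cc L\cc P\cc(f^+,y)\cc K'\qquad\text{and}\qquad K_*\cc L\cc(w)\cc P\cc(f^+)\cc K'_*\]
are $J$-like. So $L$ and $P$ witness (1).

For (2), put $z_0=y$, choose a term $z_j$ of $P_{j+2}$ for $1\leq j\leq n-2$, and put $z_{n-1}=w$. The last pair is $J$-like by (c) for the edge $(n,0)$, and the other pairs are $J$-like by (a).

Finally let $n=3$. Let $f^-$ be a term of $P_3$ and let $P'$ be the part of $P_3$ after $f^-$. By (a) for the edge $(2,3)$ and (c) for the edge $(3,0)$, the sequences
\[K\cc(y,f^-)\cc P'\cc L'\cc K'\qquad\text{and}\qquad K_*\cc(f^-)\cc P'\cc(w)\cc L'\cc K'_*\]
are $J$-like. So $P'$ and $L'$ witness (3).
\end{proof}

\begin{cor}\label{tworows}
Let $n\geq 3$ and let $T$ be $\NSOP_{n+1}$. There is a sequence $(f_ty_t)_{t<\omega}$, indiscernible over $Cw$, such that
\begin{enumerate}
\item $(f_0,y_0,f_1,y_1,\dots)$ and $(w,f_0,f_1,\dots)$ are $J$-like;
\item for each $t$ there is a walk of length $n-1$ from $y_t$ to $w$.
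\end{enumerate}
\end{cor}

\begin{proof}
Starting from the empty frame and applying Lemma \ref{insert} repeatedly, we obtain arbitrarily long finite sequences of pairs satisfying (1) and (2). These conditions are type-definable over $Cw$ and pass to subsequences of pairs. Apply Ramsey's theorem and compactness.
\end{proof}

\section{The dichotomy}\label{sec-dich}

Fix $n\geq 3$, a formula $R(x,y)$, and an indiscernible sequence $I$ which is a chain for $R$.

\begin{defn}
Let $A,B$ be sets of tuples of the length of $x$. We write $A\to B$ if $R(a,b)$ holds for all $a\in A$ and $b\in B$. We say that $B$ \emph{returns to} $A$ if there are $x_1,\dots,x_{n-2}$ such that
\[B\to\{x_1\}\to\dots\to\{x_{n-2}\}\to A.\]
\end{defn}

For given finite sizes of $A$ and $B$, returning is expressed by a formula. By saturation, $B$ returns to $A$ if and only if each finite subset of $B$ returns to each finite subset of $A$.

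\subsection{Bipartite patterns}

The next proposition makes no use of treelessness.

\begin{prop}\label{bip}
Let $T$ be $\NSOP_{n+1}$. Let $(U,V,E)$ be a finite bipartite graph with linearly ordered sides. There are blocks $(A_u)_{u\in U}$ and $(B_v)_{v\in V}$ such that
\begin{itemize}
\item[(P1)] the concatenation of the $A_u$ and the concatenation of the $B_v$ are $I$-like;
\item[(P2)] if $(u,v)\in E$, then $A_u\to B_v$;
\item[(P3)] if $(u,v)\notin E$, then $B_v$ returns to $A_u$;
\item[(P4)] each of the blocks is indiscernible over all the others.
\end{itemize}
\end{prop}

\begin{proof}
Say $U=\{1,\dots,k\}$. By induction on $l\leq k$, we construct blocks $A_1,\dots,A_l$ and a sequence $J=(e_t)_{t<\omega}$ indiscernible over $C=A_1\dots A_l$. Each $e_t$ will be a concatenation of $2^l$ blocks, labelled $B_S(e_t)$ for $S\subseteq\{1,\dots,l\}$ in a way that does not depend on $t$. Write $A(e_t)$ for the first of these blocks, and use the same notation for any tuple of this shape. We require:
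\begin{itemize}
\item[(i)] $e_0\cc e_1\cc\cdots$ is $I$-like;
\item[(ii)] $A_1\cc\cdots\cc A_l\cc A(e_0)\cc A(e_1)\cc\cdots$ is $I$-like;
\item[(iii)] if $i\in S$ then $A_i\to B_S(e_t)$, and if $i\in\{1,\dots,l\}\setminus S$ then $B_S(e_t)$ returns to $A_i$.
\end{itemize}
For $l=0$, cut an $I$-like sequence of order type $\omega\cdot\omega$ into consecutive blocks $e_t$.

Given stage $l$, apply Corollary \ref{tworows} to $C$, $J$ and $w=e_0$. Put
\[A_{l+1}=A(w),\qquad e'_t=f_t\cc y_t,\]
and for $S\subseteq\{1,\dots,l\}$ put
\[B_{S\cup\{l+1\}}(e'_t)=B_S(f_t),\qquad B_S(e'_t)=B_S(y_t).\]
The sequence $(e'_t)_{t<\omega}$ is indiscernible over $CA_{l+1}$. Condition (i) holds for it because $(f_0,y_0,f_1,y_1,\dots)$ is $J$-like over $C$. Condition (ii) holds because $A(e'_t)=A(f_t)$ and $(w,f_0,f_1,\dots)$ is $J$-like over $C$. Condition (iii) for $i\leq l$ holds because $f_t\equiv_C y_t\equiv_C e_0$.

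It remains to check (iii) for $i=l+1$. If a pair $(z,z')$ is $J$-like, then $z\cc z'$ is $I$-like by (i), and so $z\to z'$. In particular $w\to f_t$, which deals with the sets containing $l+1$. For the other sets, take a walk $y_t=z_0,z_1,\dots,z_{n-1}=w$ and choose a term $x_j$ of $z_j$ for $1\leq j\leq n-2$. These tuples witness that all of $y_t$ returns to all of $w$. This completes the induction.

At stage $k$, list $V$ in increasing order as $v_0,\dots,v_{m-1}$. Let $B_{v_t}=B_S(e_t)$, where $S$ is the set of neighbours of $v_t$. Then (P1)--(P3) hold. They are type-definable conditions which remain true when each block is replaced by an infinite subsequence. So Ramsey's theorem and compactness allow us to arrange (P4) as well.
\end{proof}

\subsection{From blocks to rectangles}

Proposition \ref{bip} gives a returning path for each non-edge separately. To realize graphs we need a single path serving a whole rectangle of non-edges, and this is where treelessness is used. The formula below is the one used in \cite{Bai26} for the generic digraph without short cycles.

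\begin{thm}\label{main}
Let $T$ be treeless and $\NSOP_{n+1}$, where $n\geq 3$. If $R$ has a chain and no $n$-cycle, then
\[\fhi(x_1\dots x_{n-2};yz)\ :=\ R(z,x_1)\wedge\bigwedge_{1\leq j<n-2}R(x_j,x_{j+1})\wedge R(x_{n-2},y)\]
is $\PM^{(2)}$.
\end{thm}

\begin{proof}
By Ramsey's theorem and compactness, $R$ has an indiscernible chain $I$. Let $\Gamma=(U,V,E)$ be the ordered bipartite graph of Fact \ref{model}(1). By Proposition \ref{bip} and compactness there are blocks $A_u=(a_{u,r})_{r<\omega}$ and $B_v=(b_{v,r})_{r<\omega}$, for $u\in U$ and $v\in V$, satisfying (P1)--(P4). By Fact \ref{model} we may assume that this family of blocks is $\Gamma$-indiscernible.

\medskip
\noindent\underline{Claim.} If $U'\subseteq U$ and $V'\subseteq V$ have the same finite size $k\geq1$ and there is no edge between them, then $\{b_{v,0}:v\in V'\}$ returns to $\{a_{u,0}:u\in U'\}$.

\medskip
\noindent\underline{Proof of the Claim.} For $k=1$ this is (P3), so let $k\geq 2$. Let $\theta(\bar y;\bar z)$ say that the $k$ tuples $\bar z$ return to the $k$ tuples $\bar y$. In $\Gamma$ choose $u_0<u_1<\cdots$ and $v_0<v_1<\cdots$ with no edge between any $u_i$ and any $v_j$.

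Let $\bar a$ be an increasing $k$-tuple from one block $A_{u_i}$. By (P3), $\theta(\bar a;\bar z)$ holds of every increasing $k$-tuple $\bar z$ from a single block $B_{v_j}$. By (P1) and Lemma \ref{blocks}, it holds of some transversal of the blocks $B_{v_j}$. By (P4) and $\Gamma$-indiscernibility, it then holds of
\[\bar b=(b_{v_0,0},\dots,b_{v_{k-1},0}).\]

We have shown that $\theta(\bar y;\bar b)$ holds of every increasing $k$-tuple $\bar y$ from a single block $A_{u_i}$. By Lemma \ref{blocks} again, it holds of some transversal of the blocks $A_{u_i}$. By (P4) and $\Gamma$-indiscernibility, it holds of $(a_{u_0,0},\dots,a_{u_{k-1},0})$. All pairs $(U',V')$ of size $k$ as in the Claim have the same quantifier-free type in $\Gamma$, so the Claim follows. \hfill$\blacksquare$

\medskip
Now let $G$ be a finite graph. Choose distinct vertices $u(g)\in U$ and $v(g)\in V$, for $g\in G$, such that $(u(g),v(h))\in E$ exactly when $g$ and $h$ are distinct and non-adjacent in $G$. Put $a_g=a_{u(g),0}$ and $b_g=b_{v(g),0}$.

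If $Q$ is a clique of $G$, there is no edge between $u(Q)$ and $v(Q)$. By the Claim, $\{\fhi(\bar x;a_gb_g):g\in Q\}$ is consistent. If $g$ and $h$ are distinct and non-adjacent, then $R(a_g,b_h)$ by (P2). A common realization $\bar x$ of $\fhi(\bar x;a_gb_g)$ and $\fhi(\bar x;a_hb_h)$ would give the $n$-cycle $a_g,b_h,x_1,\dots,x_{n-2}$. Hence $\fhi$ realizes $G$.
\end{proof}

\subsection{The triangle-free graph}

The following description of $\PM^{(2)}$ holds in any theory. Its second half is the argument given in \cite{Bai25} for the generic triangle-free graph.

\begin{prop}\label{henson}
$T$ is $\PM^{(2)}$ if and only if some formula defines a triangle-free graph which has every finite triangle-free graph as an induced subgraph.
\end{prop}

\begin{proof}
Let $\fhi(x;y)$ be $\PM^{(2)}$ and define
\[F(xy,x'y')\ :=\ \fhi(x;y')\wedge\fhi(x';y)\wedge\neg\exists x''\,(\fhi(x'';y)\wedge\fhi(x'';y')).\]
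This relation is symmetric and irreflexive. It has no triangle, since the $x$-coordinate of one vertex would contradict the edge between the other two.

Let $H$ be finite and triangle-free. After enlarging $H$, we may assume that distinct vertices have distinct neighbourhoods. Let $(b_h)_{h\in H}$ witness that $\fhi$ realizes the complement of $H$. The neighbourhood of $h$ is a clique of the complement, so there is $a_h$ satisfying $\fhi(x;b_g)$ for all neighbours $g$ of $h$. Then $F(a_gb_g,a_hb_h)$ holds exactly when $g$ and $h$ are adjacent in $H$. The map $h\mapsto a_hb_h$ is injective because neighbourhoods are distinct.

Conversely, let $F$ define such a graph and let $G$ be a finite graph. Form a graph with vertices $y_g,z_g$ for $g\in G$ and $x_Q$ for each clique $Q$. Join $y_g$ to $z_h$ when $g,h$ are distinct and non-adjacent, and join $x_Q$ to $y_g$ and $z_g$ when $g\in Q$. This graph is triangle-free. Embedding it in $F$ shows that $F(x,y)\wedge F(x,z)$ realizes $G$.
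\end{proof}

\begin{cor}\label{equiv}
Let $T$ be treeless (for example, binary) and $\NSOP_m$ for some $m\geq 3$. The following are equivalent.
\begin{enumerate}
\item $T$ is not simple.
\item $T$ has $\SOP_3$.
\item $T$ is $\PM^{(2)}$.
\item Some formula defines a triangle-free graph which has every finite triangle-free graph as an induced subgraph.
\end{enumerate}
\end{cor}

\begin{proof}
Fact \ref{known} gives (1)$\Rightarrow$(2). Assume (2) and take $m$ least. Then $m\geq 4$ and $T$ has $\SOP_{m-1}$, so Theorem \ref{main} with $n=m-1$ gives (3). A $\PM^{(2)}$ formula has the tree property \cite{Bai25}, so (3)$\Rightarrow$(1). The equivalence of (3) and (4) is Proposition \ref{henson}.
\end{proof}

\section{\texorpdfstring{$\NSOP_4$}{NSOP4} and universal digraphs}\label{sec-four}

When $T$ is $\NSOP_4$, Lemma \ref{insert} lets us place the most recently inserted term on either side of the cut. If there is no staircase, the order of insertion leaves no trace, and we can move the cut past any number of inserted terms.

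\begin{lem}\label{threerows}
Let $T$ be $\NSOP_4$ with no staircase. Let $J$ be an infinite sequence indiscernible over $C$ and let $w$ be a term of $J$. There is a sequence $(f^-_tf^0_tf^+_t)_{t<\omega}$, indiscernible over $Cw$, such that the following pairs are $J$-like over $C$:
\begin{enumerate}
\item $(f^-_t,w)$ and $(w,f^+_t)$, for all $t$;
\item $(f^\alpha_s,f^\beta_t)$, for all $s<t$ and all $\alpha,\beta\in\{-,0,+\}$ with $(\alpha,\beta)\neq(+,-)$.
\end{enumerate}
\end{lem}

\begin{proof}
As in Section \ref{sec-insert}, ``$J$-like'' means ``$J$-like over $C$''.

\medskip
\noindent\emph{Step 1: two sides that agree at the cut.} We find a sequence of tuples $z_i=(y_i,g^-_i,g^+_i,y'_i)$, for $i\in\Q$, indiscernible over $Cw$ and such that
\begin{itemize}
\item[(a)] for $i_1<\dots<i_m$, the sequence
\[(y_{i_1},g^-_{i_1},\dots,y_{i_m},g^-_{i_m},\ g^+_{i_m},y'_{i_m},\dots,g^+_{i_1},y'_{i_1})\]
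is $J$-like;
\item[(b)] $(g^-_i,w)$ and $(w,g^+_i)$ are $J$-like;
\item[(c)] $y_i$ and $y'_i$ have the same type over $Cw\cup\{z_j:j<i\}$.
\end{itemize}
By Ramsey's theorem and compactness, it is enough to fix a finite set $\Delta$ of formulas over $Cw$ and to find $(z_i)_{i<\omega}$ satisfying (a), (b), and (c) for the instances of $\Delta$ with parameters among the $z_j$, $j<i$.

We choose the $z_i$ recursively so that the frame
\[\big((y_0,g^-_0,\dots,y_{i-1},g^-_{i-1}),\ (g^+_{i-1},y'_{i-1},\dots,g^+_0,y'_0)\big),\]
with the $g$'s marked, is open. This ensures (a) and (b). At stage $i$ there are only finitely many relevant instances of $\Delta$. Apply Lemma \ref{insert} with $n=3$ repeatedly, each time extending the frame on the left as in part (3). Eventually the lemma produces a tuple $y$ which satisfies the same instances as one produced earlier during this stage. At that moment extend the frame on the right instead, as in part (1). Let $(y_i,g^-_i)$ be the earlier pair and $(g^+_i,y'_i)$ the new pair, and delete the other terms added during this stage. The resulting frame is open, and $z_i$ is as required.

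\medskip
\noindent\emph{Step 2: types indexed by words.} By (a), the sequences $(y_ig^-_i)_{i\in\Q}$ and $(g^+_iy'_i)_{i\in\Q}$ are mutually indiscernible. So Lemma \ref{shuffle} applies to them with $D=Cw$.

Let $\sigma$ be a word of length $k$ in the letters $-,0$, and let $\tau$ be a word of length $l$ in the letters $0,+$. Choose $k+l$ distinct rationals $i_1<\dots<i_k$ and $j_1>\dots>j_l$. Replace the $r$th letter of $\sigma$ by $g^-_{i_r}$ if it is $-$, and by $y_{i_r}$ if it is $0$. Replace the $r$th letter of $\tau$ by $g^+_{j_r}$ if it is $+$, and by $y'_{j_r}$ if it is $0$. Let $q(\sigma|\tau)$ be the type over $Cw$ of the resulting sequence of $k+l$ terms. By Lemma \ref{shuffle} it does not depend on the indices chosen.

Deleting a letter corresponds to restricting the type. Every realization of $q(\sigma|\tau)$ is $J$-like, and its terms labelled $-$ and $+$ are related to $w$ as in (b). Finally,
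\begin{equation}\label{cross}
q(\sigma 0\,|\,\tau)=q(\sigma\,|\,0\tau).
\end{equation}
To see this, give the extra letter $0$ an index $i$ larger than all the other indices. It then stands for $y_i$ on the left side of \eqref{cross} and for $y'_i$ on the right side, and (c) applies.

\medskip
\noindent\emph{Step 3: moving the cut.} Fix $N<\omega$. We choose $f^-_t,f^0_t,f^+_t$, for $t<N$, so that for every $p\leq N$ the sequence
\[W_p=(f^-_0,f^0_0,\dots,f^-_{p-1},f^0_{p-1},\ f^0_p,f^+_p,\dots,f^0_{N-1},f^+_{N-1})\]
realizes $q\big((-0)^p\,|\,(0+)^{N-p}\big)$. Begin with any suitable $W_0$. This fixes all the $f^0_t$ and $f^+_t$. Given $W_p$ with $p<N$, delete $f^+_p$. By \eqref{cross}, what remains realizes
\[q\big((-0)^p\,|\,0\,(0+)^{N-p-1}\big)=q\big((-0)^p\,0\,|\,(0+)^{N-p-1}\big).\]
This is the restriction of the type required of $W_{p+1}$ to the terms other than $f^-_p$. So $f^-_p$ can be chosen.

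Condition (1) now holds for $t<N$. For (2), let $s<t<N$. The pair $(f^\alpha_s,f^\beta_t)$ is a subsequence of $W_0$ if $\alpha,\beta\in\{0,+\}$, of $W_N$ if $\alpha,\beta\in\{-,0\}$, and of $W_{s+1}$ if $(\alpha,\beta)=(-,+)$. In each case it is $J$-like. Since $N$ was arbitrary, Ramsey's theorem and compactness finish the proof.
\end{proof}

\begin{thm}\label{univ}
Let $T$ be $\NSOP_4$ with no staircase, and let $R(x,y)$ be a formula with a chain. Let $H$ be a digraph with no directed cycle of length $1$, $2$ or $3$. Then there are $(a_v)_{v\in H}$ such that $R(a_v,a_{v'})$ for every edge $v\to v'$ of $H$. If the terms of the chain are distinct, the $a_v$ can be chosen distinct.
\end{thm}

\begin{proof}
By compactness we may assume that $H$ is finite, with vertices $1,\dots,m$. By induction on $k\leq m$, we construct $a_1,\dots,a_k$ and a sequence $J=(e_t)_{t<\omega}$ indiscernible over $C=a_1\dots a_k$, where $e_t=(e^v_t)_{k<v\leq m}$. For each edge $v\to v'$ of $H$ we require:
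\begin{itemize}
\item $R(a_v,a_{v'})$, if $v,v'\leq k$;
\item $R(a_v,e^{v'}_t)$ for all $t$, if $v\leq k<v'$;
\item $R(e^v_t,a_{v'})$ for all $t$, if $v'\leq k<v$;
\item $R(e^v_s,e^{v'}_t)$ for all $s<t$, if $v,v'>k$.
\end{itemize}
For $k=0$, take an indiscernible chain $(d_t)_{t<\omega}$ and put $e^v_t=d_t$ for all $v$.

Given stage $k<m$, apply Lemma \ref{threerows} with $w=e_0$, and let $a_{k+1}=e_0^{k+1}$. For $v>k+1$, define
\[\alpha(v)=\begin{cases}+&\text{if }k+1\to v,\\ -&\text{if }v\to k+1,\\ 0&\text{otherwise.}\end{cases}\]
This is well defined because $H$ has no $2$-cycle. Let the new $e^v_t$ be the $v$-coordinate of $f^{\alpha(v)}_t$. The new sequence is indiscernible over $Ca_{k+1}$.

The requirements for edges with an endpoint in $\{1,\dots,k\}$ hold because $w$ and all the $f^\alpha_t$ have the type of $e_0$ over $C$. Those for edges between $k+1$ and a later vertex follow from Lemma \ref{threerows}(1). If $v\to v'$ with $v,v'>k+1$, then $(\alpha(v),\alpha(v'))\neq(+,-)$, since otherwise $k+1,v,v'$ would be a directed triangle. So the last requirement follows from Lemma \ref{threerows}(2).

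If the $d_t$ are distinct, Lemma \ref{threerows}(2) also shows that each sequence $(e^v_t)_{t<\omega}$ remains non-constant at every stage. Being indiscernible over $a_1\dots a_k$, it avoids these tuples. Hence the $a_v$ are distinct.
\end{proof}

\begin{cor}\label{real}
Let $T$ have no staircase (for example, let $T$ be treeless), and let $3<r\leq 4$. Then $T$ is $\NSOP_r$ if and only if it is $\NSOP_4$. Moreover, if $T$ is $\NSOP_4$, it is $\NSOP_{r'}$ for every real $r'>3$.
\end{cor}

\begin{proof}
For $r\leq 4$, the digraph $S_r$ contains a directed $4$-cycle, so $\NSOP_r$ implies $\NSOP_4$. For $r'>3$, the digraph $S_{r'}$ has no directed cycle of length at most $3$, so Theorem \ref{univ} shows that $\NSOP_4$ implies $\NSOP_{r'}$.
\end{proof}

At this level we also obtain the dichotomy without assuming treelessness. The deduction of $\PM^{(2)}$ from a statement like $(*)_4$ follows the conditional approach of \cite{Bai26}.

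\begin{cor}\label{four-pm}
An $\NSOP_4$ theory with no staircase is either $\NSOP_3$ or $\PM^{(2)}$.
\end{cor}

\begin{proof}
Let $R$ have a chain and no $3$-cycle, and let $G$ be a finite graph. Let $H$ have vertices $y_g,z_g$ for $g\in G$ and $x_Q$ for each clique $Q$. Its edges are $y_g\to z_h$ for distinct non-adjacent $g,h$, and $z_g\to x_Q\to y_g$ for $g\in Q$. Every directed cycle of $H$ has length divisible by $3$, and a directed triangle would give two non-adjacent vertices in a clique. So Theorem \ref{univ} applies to $H$. The images of the pairs $y_gz_g$ witness that $R(z,x)\wedge R(x,y)$ realizes $G$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bai25} M. Bailetti, \emph{A walk on the wild side: Notions of maximality in first-order theories}, J. Symb. Log. (2025), arXiv:2409.19236.

\bibitem{Bai26} M. Bailetti, \emph{Toward a new dichotomy in NSOP theories}, arXiv:2611.36324, 2026.

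\bibitem{Che26} A. Chernikov, \emph{$\SOP_2=\SOP_3$}, arXiv:2608.13291, 2026.

\bibitem{Han} J. E. Hanson, \emph{Indiscernible extraction at small large cardinals from a higher-arity stability notion}, arXiv:2506.19147, 2025.

\bibitem{KRS} I. Kaplan, N. Ramsey and P. Simon, \emph{Generic stability independence and treeless theories}, Forum Math. Sigma 12 (2024), arXiv:2305.01296.

\bibitem{Mut22} S. Mutchnik, \emph{On $\NSOP_2$ theories}, arXiv:2206.08512.

\bibitem{Mut26} S. Mutchnik, \emph{Some applications of the real strict order property hierarchy}, arXiv:2606.28740, 2026.

\bibitem{NR} J. Ne\v{s}et\v{r}il and V. R\"odl, \emph{Ramsey classes of set systems}, J. Combin. Theory Ser. A 34 (1983), 183--201.

\bibitem{Scow} L. Scow, \emph{Indiscernibles, EM-types, and Ramsey classes of trees}, Notre Dame J. Form. Log. 56 (2015), 429--447.

\bibitem{Sh90} S. Shelah, \emph{Classification theory and the number of non-isomorphic models}, second edition, North-Holland, 1990.

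\bibitem{Sh96} S. Shelah, \emph{Toward classifying unstable theories}, Ann. Pure Appl. Logic 80 (1996), 229--255.

\end{thebibliography}

\end{document}
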